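\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cov}{\operatorname{Cov}}

\title{A short proof of exponential inequalities\\ for dependent V-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the exponential inequality of Shen, Han and Witten for V-statistics of geometrically strongly mixing sequences. The kernel is never approximated: its exact Fourier representation reduces the problem to ordinary partial sums. These are then bounded directly, by averaging over the translates of a periodic Cantor-like set. The proof needs less smoothness of the kernel, and it replaces $(\log n)^2$ by $\log n$ in the bound.
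\end{abstract}

{\bf Keywords:} V-statistics, strong mixing, Bernstein inequality, Fourier transform, Cantor set

\section{Introduction}
\label{sec:intro}

Let $\{X_i\}_{i\in\Z}$ be a stationary sequence in $\RR^d$ with marginal law $P$. A symmetric kernel $f:(\RR^d)^m\to\RR$ defines the V-statistic
\[
V_n(f):=\sum_{i_1,\ldots,i_m=1}^n f(X_{i_1},\ldots,X_{i_m}).
\]
This note concerns the tails of $V_n(f)$ and of its degenerate components when the sequence is strongly mixing at a geometric rate.

For independent data, exponential bounds go back to \citet{hoeffding}; the degenerate case is treated in \citet{arcones} and \citet{glz}. Under $\phi$-mixing, see \citet{borisov} and \citet{han}. The result we reprove is Theorem~1 of \citet{shw}, which covers strong mixing and kernels with a sufficiently decaying Fourier transform; see also the longer version \citep{shwlong}. Their proof approximates the kernel on a large cube by finitely many random Fourier features \citep{rahimi}, using a covering argument. It transfers the approximation to the Hoeffding components by truncation, and then sums a series of moments to bound a Laplace transform. Dependence is handled by quoting the maximal Bernstein inequality of \citet[Corollary~24]{mp}, which in turn builds on \citet{mpr}.

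The proof below has no approximation, covering, truncation or moment series. Given a maximal inequality for ordinary sums, it takes about half a page. We also prove that maximal inequality, in two short lemmas, so that no concentration result is quoted. Apart from Fourier inversion and the inequalities of Jensen, H\"older, Minkowski, Markov and Doob, the only input is the classical covariance bound \eqref{eq:cov}.

Section~\ref{sec:main} states the theorem and describes the method and its sources. Section~\ref{sec:example} lists some kernels to which it applies. The theorem is proved in Section~\ref{sec:proof1}, and its corollary in Section~\ref{sec:proof2}.

We write $\ii=\sqrt{-1}$ and $[p]=\{1,\ldots,p\}$. The Euclidean norm is $\|\cdot\|$, the norm in $L_1$ of Lebesgue measure is $\|\cdot\|_{L_1}$, and $\|U\|_r:=(\E|U|^r)^{1/r}$ for a random variable $U$. The Fourier transform of an integrable function $g$ is $\widehat g(u):=\int g(z)e^{-2\pi\ii u^\top z}dz$. The total variation measure of a complex measure $\mu$ is $|\mu|$.

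\section{Main results}
\label{sec:main}

The strong mixing coefficients of the sequence are
\[
\alpha(i):=\sup\bigl\{|\P(A\cap B)-\P(A)\P(B)|:\ A\in\sigma(X_j,j\le0),\ B\in\sigma(X_j,j\ge i)\bigr\}.
\]
We assume throughout that, for some $\gamma_1,\gamma_2>0$,
\begin{equation}
\label{eq:mixing}
\alpha(i)\le\gamma_1e^{-\gamma_2i},\qquad i\ge1.
\end{equation}

For a bounded symmetric kernel $f$ and $0\le p\le m$, the $p$th Hoeffding component is
\begin{equation}
\label{eq:HD}
f_p(x_1,\ldots,x_p):=\int f\,d\bigl\{(\delta_{x_1}-P)\otimes\cdots\otimes(\delta_{x_p}-P)\otimes P^{m-p}\bigr\},
\end{equation}
where $\delta_x$ is the point mass at $x$. This agrees with the recursive definition used by \citet{shw}. Indeed, writing $\delta_{x_j}=(\delta_{x_j}-P)+P$, expanding, and using the symmetry of $f$ gives their recursion
\[
\int f(x_1,\ldots,x_p,\cdot)\,dP^{m-p}=\sum_{I\subseteq[p]}f_{|I|}\bigl((x_j)_{j\in I}\bigr),
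\]
in which the term with $I=\emptyset$ is $\theta:=\int f\,dP^m$. For $1\le p\le m$, put
\[
V_k(f_p):=\sum_{i_1,\ldots,i_p=1}^kf_p(X_{i_1},\ldots,X_{i_p}),\qquad T_p:=n^{-p}\max_{1\le k\le n}|V_k(f_p)|.
\]

\begin{thm}
\label{thm:main}
Assume \eqref{eq:mixing}. There is a constant $C=C(m,\gamma_1,\gamma_2)>0$ such that the following hold for every symmetric kernel $f$ and all $n\ge1$, $1\le p\le m$ and $x>0$.
\begin{enumerate}
\item[\rm(a)] Suppose that
\begin{equation}
\label{eq:rep}
f(x_1,\ldots,x_m)=\int_{\RR^{md}}\prod_{j=1}^me^{2\pi\ii u_j^\top x_j}\,\mu(du),\qquad u=(u_1,\ldots,u_m),
\end{equation}
at every point, where $\mu$ is a complex Borel measure with $|\mu|(\RR^{md})\le F$ for some $0<F<\infty$. Then
\begin{equation}
\label{eq:new}
\P(T_p\ge x)\le4\exp\Bigl(-\frac{Cnx^{2/p}}{F^{2/p}+x^{1/p}F^{1/p}\log n}\Bigr).
\end{equation}
\item[\rm(b)] In particular, suppose that $f\in L_1(\RR^{md})$ is continuous and $\int|\widehat f(u)|\,\|u\|^qdu<\infty$ for some $q\ge1$. Then
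\begin{equation}
\label{eq:old}
\P(T_p\ge x)\le6\exp\Bigl(-\frac{Cnx^{2/p}}{A_{p,n}^{1/p}+x^{1/p}M_{p,n}^{1/p}}\Bigr),
\end{equation}
where, with $\sigma^2:=64\gamma_1^{1/3}/(1-e^{-\gamma_2/3})$,
\[
A_{p,n}=2^{2m}\|\widehat f\|_{L_1}^2\Bigl\{\sigma^2+\frac{(\log n)^4}{n}\Bigr\}^p,\qquad M_{p,n}=2^m\|\widehat f\|_{L_1}(\log n)^{2p}.
\]
\end{enumerate}
\end{thm}

Part (b) is Theorem~1 of \citet{shw}. As in their paper, a bound for the whole statistic follows by a union bound, because $n^{-m}\max_{k\le n}|V_k(f)-k^m\theta|\le\sum_{p=1}^m\binom mpT_p$.

The proof rests on two observations. The first is that, by \eqref{eq:rep}, $V_k(f_p)$ is an integral of products of $p$ centered partial sums with bounded terms. A norm passes under this integral, so there is no need to discretize it. The use of Fourier inversion for this problem is due to \citet{shw}. H\"older's inequality was applied to product expansions of a kernel by \citet{borisov}, and by \citet{denker} in the language of projective tensor products.

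The second observation concerns a single sum $S_n$. \citet{mpr} showed that the part of $S_n$ indexed by a suitable Cantor-like set can be bounded by repeated bisection, and we borrow this idea. They then have to recover the omitted indices, which they do by iterating the construction on the complement. We make the set periodic instead. Its translates then cover all indices equally often, so $S_n$ is a constant multiple of an average of sums over translates, and Jensen's inequality removes the need to treat the complement. This kind of averaging comes from \citet[Section~5]{hoeffding} and the fractional covers of \citet{janson}, where the sets averaged over carry independent variables. To pass from $S_n$ to $\max_k|S_k|$, we start from the same martingale decomposition as \citet[Section~2]{mp}, but no chaining is required.

The resulting Lemma~\ref{lemma:laplace} has $\log n$ where Theorem~1 of \citet{mpr} has $(\log n)(\log\log n)$. We have not found this improvement in the literature for general strongly mixing sequences; for geometrically ergodic Markov chains, a bound with a single logarithm is due to \citet{adamczak}. Unlike the inequality quoted by \citet{shw}, the lemma does not track the variance of the summands. Nothing is lost for Theorem~\ref{thm:main}, since $\sigma^2$ depends only on $\gamma_1$ and $\gamma_2$.

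\section{Examples and extensions}
\label{sec:example}

Part (a) puts no moment condition on $\mu$ and does not require $\mu$ to have a density. The extensions in Section~3 of \citet{shw} therefore need no separate arguments.

\begin{corollary}
\label{cor:examples}
Assume \eqref{eq:mixing}, and let $f$ be a nonzero continuous symmetric kernel. Then \eqref{eq:new} holds in each of the following cases.
\begin{enumerate}
\item[\rm(i)] $f$ and $\widehat f$ are integrable, and $F=\|\widehat f\|_{L_1}$.
\item[\rm(ii)] $m=2$, $f(x,y)=\kappa(x-y)$ with $\kappa$ and $\widehat\kappa$ integrable, and $F=\|\widehat\kappa\|_{L_1}$.
\item[\rm(iii)] $m=2$, $f(x,y)=\kappa(x-y)$ with $\kappa$ positive definite, and $F=\kappa(0)$.
\end{enumerate}
\end{corollary}

Case (i) includes continuous integrable kernels with $|\widehat f(u)|\le L/(1+\|u\|^{md+\varepsilon})$ for some $L,\varepsilon>0$. Case (ii) includes the truncated cosine kernel, for which $\kappa(z)=\cos z$ on $[-\pi/2,\pi/2]$ and $\kappa=0$ elsewhere. Case (iii) includes the Gaussian, Cauchy, Laplacian and hat kernels.

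\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof1}

Mixing enters only through the covariance inequality of \citet{ibragimov}; see also \citet[Theorem~4.4]{bradley}. It states that if $g\ge1$, and $U$ and $U'$ are bounded real variables measurable with respect to $\sigma(X_j,j\le k)$ and $\sigma(X_j,j\ge k+g)$ respectively, then
\begin{equation}
\label{eq:cov}
|\cov(U,U')|\le4\alpha(g)\|U\|_\infty\|U'\|_\infty.
\end{equation}

In the next two lemmas, $h:\RR^d\to[-1,1]$ is a Borel function with $\E h(X_1)=0$, and
\[
Y_i:=h(X_i),\qquad S_k:=Y_1+\cdots+Y_k.
\]
The constants $C_1,\ldots,C_5$ depend only on $\gamma_1$ and $\gamma_2$. The first lemma bounds the Laplace transform of $S_n$.

\begin{lemma}
\label{lemma:laplace}
If $n\ge2$ and $|\lambda|\le\gamma_2/(200\log n)$, then $\E e^{\lambda S_n}\le e^{C_1\lambda^2n}$.
\end{lemma}

\begin{proof}
Choose the integer $J$ with $2n\le2^J<4n$; then $J\le5\log n$. Put
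\[
\eta_j:=\frac1{10}\Bigl(\frac1J+2^{-j/2}\Bigr)\quad(0\le j<J),\qquad\text{so that}\qquad\sum_{j<J}\eta_j\le\frac12.
\]
Call the sets $\Z\cap[a2^j,(a+1)2^j)$, $a\in\Z$, the \emph{blocks of level $j$}. For every $0\le j<J$, delete from $\Z$ the first $\lfloor\eta_j2^j\rfloor$ points of each block of level $j$. The remaining set $K$ has period $N:=2^{J-1}\ge n$ and density $\rho\ge1-\sum_j\eta_j\ge1/2$.

Each integer $i$ satisfies $i+s\in K$ for exactly $\rho N$ of the shifts $s\in\{0,\ldots,N-1\}$. Hence, with $t:=\lambda/\rho$,
\begin{equation}
\label{eq:average}
\lambda S_n=\frac1N\sum_{s=0}^{N-1}U_s(\Z),\qquad\text{where}\quad U_s(I):=t\sum_{i\in[n]:\ i+s\in I\cap K}Y_i .
\end{equation}
By Jensen's inequality it suffices to bound $\E e^{U_s(\Z)}$ for each fixed $s$. Note that $|t|\le2|\lambda|\le\gamma_2/(20J)$.

Let $L_j$ be the maximum of $\log\E e^{U_s(I)}$ over the blocks $I$ of level $j$. By convexity, $\E e^{tY_i}\le\cosh t\le e^{t^2/2}$, so $L_0\le t^2/2$. For $j<J$, split a block of level $j+1$ into its left and right halves $I$ and $I'$, and write $U:=U_s(I)$ and $U':=U_s(I')$. These variables are centered and bounded by $b:=|t|2^j$. The indices occurring in $U'$ exceed those in $U$ by at least $\lfloor\eta_j2^j\rfloor+1\ge\eta_j2^j$. Applying \eqref{eq:cov} to $e^U-1$ and $e^{U'}-1$, which are bounded by $be^b$, gives
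\[
\E e^{U+U'}-\E e^U\,\E e^{U'}\le4\gamma_1b^2\exp(2b-\gamma_2\eta_j2^j)\le4\gamma_1t^24^j\exp(-\gamma_22^{j/2}/10)=:\varepsilon_j,
\]
because $2b\le\gamma_22^j/(10J)$. Since $\E e^U\ge1$ and $\E e^{U'}\ge1$, it follows that $L_{j+1}\le2L_j+\varepsilon_j$. Therefore
\[
2^{-J}L_J\le L_0+\sum_{j<J}2^{-j-1}\varepsilon_j\le t^2\Bigl\{\frac12+2\gamma_1\sum_{j\ge0}2^j\exp(-\gamma_22^{j/2}/10)\Bigr\}=:C_2t^2.
\]
All the points $i+s$ in \eqref{eq:average} lie in the single block $\Z\cap[0,2^J)$. Thus $\log\E e^{U_s(\Z)}\le L_J\le C_2t^22^J\le16C_2\lambda^2n$.
\end{proof}

The second lemma converts this into a moment bound for the maximum.

\begin{lemma}
\label{lemma:max}
For all $n\ge1$ and all real $r\ge2$,
\[
\Bigl\|\max_{k\le n}|S_k|\Bigr\|_r\le C_3\bigl(\sqrt{rn}+r\log n\bigr).
\]
\end{lemma}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$ and put $\lambda:=\min\{\sqrt{r/n},\ \gamma_2/(200\log n)\}$. Since $|z|^r\le r^r(e^z+e^{-z})$, Lemma~\ref{lemma:laplace} gives $\E|\lambda S_n|^r\le2r^re^{C_1r}$. Hence
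\[
\|S_n\|_r\le2e^{C_1}r/\lambda\le C_4\bigl(\sqrt{rn}+r\log n\bigr).
\]
Let $\F_k:=\sigma(X_j,j\le k)$, and write
\[
S_k=\E(S_n\mid\F_k)-R_k,\qquad R_k:=\sum_{i=k+1}^n\E(Y_i\mid\F_k).
\]
Doob's inequality gives $\|\max_{k\le n}|\E(S_n\mid\F_k)|\|_r\le2\|S_n\|_r$. For $i>k$, the variable $D:=\E(Y_i\mid\F_k)$ is bounded by $1$, so \eqref{eq:cov} gives
\[
\E|D|^r\le\E|D|=\cov(\operatorname{sign}D,Y_i)\le4\gamma_1e^{-\gamma_2(i-k)}.
\]
Thus $\|R_k\|_r\le(4\gamma_1)^{1/r}\sum_{g\ge1}e^{-\gamma_2g/r}\le C_5r$. Bounding $\max_k|R_k|^r$ by $\sum_k|R_k|^r$, we obtain
\[
\Bigl\|\max_{k\le n}|R_k|\Bigr\|_r\le C_5\,rn^{1/r}\le C_5(2\sqrt n+r).
\]
The last step is the weighted arithmetic--geometric mean inequality $(\sqrt n)^{2/r}\le(2/r)\sqrt n+1$. Adding the two bounds proves the lemma.
\end{proof}

It remains to pass from sums to V-statistics.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) For $v\in\RR^d$, let
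\[
\varphi(v):=\E e^{2\pi\ii v^\top X_1},\qquad S_k(v):=\sum_{i=1}^k\bigl\{e^{2\pi\ii v^\top X_i}-\varphi(v)\bigr\},\qquad Z(v):=\max_{k\le n}|S_k(v)|.
\]
Insert \eqref{eq:rep} into \eqref{eq:HD} and sum over the data. By Fubini's theorem,
\[
V_k(f_p)=\int\prod_{j\le p}S_k(u_j)\prod_{j>p}\varphi(u_j)\,\mu(du),\qquad\text{so}\qquad T_p\le n^{-p}\int\prod_{j\le p}Z(u_j)\,|\mu|(du).
\]
The real and imaginary parts of the terms of $S_k(v)$ are centered and bounded by $2$. Minkowski's integral inequality, H\"older's inequality and Lemma~\ref{lemma:max} therefore give, for $r\ge2$,
\begin{equation}
\label{eq:moment}
\|T_p\|_r\le n^{-p}\int\prod_{j\le p}\|Z(u_j)\|_{pr}\,|\mu|(du)\le F\Bigl\{4mC_3\Bigl(\sqrt{\frac rn}+\frac{r\log n}n\Bigr)\Bigr\}^p.
\end{equation}
Choose $c>0$ with $4mC_3(\sqrt c+c)\le1/2$, and set
\[
y:=(x/F)^{1/p},\qquad r:=\frac{cny^2}{1+y\log n}=\frac{cnx^{2/p}}{F^{2/p}+x^{1/p}F^{1/p}\log n}.
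\]
Then $\sqrt{r/n}\le\sqrt c\,y$ and $r(\log n)/n\le cy$. If $r\ge2$, \eqref{eq:moment} gives $\|T_p\|_r\le F(y/2)^p\le x/2$, and Markov's inequality gives $\P(T_p\ge x)\le2^{-r}$. If $r<2$, then $4\cdot2^{-r}>1$. In both cases $\P(T_p\ge x)\le4\cdot2^{-r}$, which is \eqref{eq:new}.

(b) We may assume that $f\not\equiv0$. The function $\widehat f$ is bounded, so the moment condition makes it integrable. As $f$ is continuous, Fourier inversion gives \eqref{eq:rep} at every point, with $\mu(du)=\widehat f(u)\,du$ and $F=\|\widehat f\|_{L_1}$. For every integer $n\ge1$,
\[
A_{p,n}^{1/p}\ge\sigma^2F^{2/p},\qquad M_{p,n}^{1/p}\ge F^{1/p}(\log n)^2\ge\tfrac12F^{1/p}\log n .
\]
The denominator in \eqref{eq:old} is thus at least $\min\{\sigma^2,1/2\}$ times the one in \eqref{eq:new}. So \eqref{eq:old} follows from \eqref{eq:new} after multiplying $C$ by $\min\{\sigma^2,1/2\}$.
\end{proof}

\section{Proofs of other results}
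\label{sec:proof2}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
It suffices to verify \eqref{eq:rep}. In case (i) this is Fourier inversion. In the other two cases, $\kappa(z)=\int e^{2\pi\ii v^\top z}\nu(dv)$ for a measure $\nu$ with $|\nu|(\RR^d)=F$. In case (ii), take $\nu(dv)=\widehat\kappa(v)\,dv$. In case (iii), use Bochner's theorem \citep[Section~1.4.3]{rudin}: a continuous positive definite function has such a representation with $\nu\ge0$ and $\nu(\RR^d)=\kappa(0)$. Now let $\mu$ be the image of $\nu$ under $v\mapsto(v,-v)$.
\end{proof}

\end{document}
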